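\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\U}{\mathrm U}
\newcommand{\sV}{\mathtt V}
\newcommand{\1}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
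\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{\textbf{Maximal reflection positive extensions of\\ Hankel operators of arbitrary multiplicity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Schober showed that every positive contractive Hankel operator on the scalar Hardy space is the compression of an involution that reverses the shift group and makes the Hardy space maximal reflection positive. He also described these involutions by measures on $[0,\infty]$. We determine all such extensions, for Hardy spaces with values in any separable Hilbert space. They always exist, they correspond bijectively to the points of an operator interval, and each is given by a closed formula. The extension is unique precisely when the operator is maximal among the positive contractive Hankel operators, which we express by the divergence of two integrals. We also extend the description by measures to every multiplicity and, at the cost of an inner factor, to non-maximal involutions.

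\section*{Notation}
\begin{itemize}
\item $\cK\neq\{0\}$ is a separable complex Hilbert space. Scalar products are linear in the second argument, and operator-valued integrals are weak integrals. We write $X>0$ if $X$ is positive and invertible. For an involution $\theta$ on $\cE$ we put $\cE^{\pm\theta}=\ker(\theta\mp\1)$.
\item We abbreviate $L^2=L^2(\R,\cK)$ and $H^2_\pm=H^2(\C_\pm,\cK)$, and $P_+$ is the orthogonal projection onto $H^2_+$. Further, $(S_tf)(x)=e^{itx}f(x)$ and $(Rf)(x)=f(-x)$.
\item For $h\in L^\infty(\R,B(\cK))$ with multiplication operator $M_h$ we put
\[\theta_h=M_hR,\qquad H_h=P_+\theta_h|_{H^2_+},\qquad h^\flat(x)=h(-x)^*,\]
so that $\theta_h^*=\theta_{h^\flat}$. We call $h$ a \emph{symbol} of $H_h$.
\item We use
\[\zeta(z)=\frac{z-i}{z+i},\qquad Z=M_\zeta,\qquad d\omega(x)=\frac{dx}{\pi(1+x^2)},\qquad E:\cK\to H^2_+,\quad Ev=\frac{1-\zeta}{2\sqrt\pi}\,v.\]
On $\R$ one has $R\zeta=\bar\zeta$, $|1-\zeta|^2=4/(1+x^2)$ and $|1+\zeta|^2=4x^2/(1+x^2)$, and $\zeta$ maps $\omega$ to the Haar measure of the circle. Hence $\theta_hZ=Z^{-1}\theta_h$, the map $E$ is isometric, and
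\[L^2=\bigoplus_{n\in\Z}Z^nE\cK,\qquad H^2_+=\bigoplus_{n\geq0}Z^nE\cK,\qquad E^*f=2\sqrt\pi f(i)\quad(f\in H^2_+).\]
\item In this decomposition $\theta_h$ has the matrix $(c_{j+k}(h))_{j,k\in\Z}$, where $c_n(h)=-\int\bar\zeta^{\,n+1}h\,d\omega$. The \emph{mean value} of $h$ is $m(h)=\int h\,d\omega=-c_{-1}(h)$.
\item $\cP$ is the space of finite sums $p=\sum_{n\in\Z}\zeta^n\hat p(n)$ with $\hat p(n)\in\cK$, and $\cP_+$ is the subspace where $\hat p(n)=0$ for $n<0$.
\end{itemize}

\section{Introduction}
The modular conjugation of a standard subspace is reflection positive on that subspace, and the subspace is maximal with this property. Schober's thesis \cite{Sc23} studies this situation in the presence of a regular (or outgoing) one-parameter group that is reversed by the involution. The Lax--Phillips Theorem then leads to the model $(L^2,H^2_+,S,\theta_h)$, where $h=h^\flat$ has unitary values and $H_h\geq0$. We call such a function $h$ \emph{reflection positive}. We call it \emph{maximal} if, in addition, $\ip{\cdot}{\theta_h\cdot}$ is not positive semidefinite on any larger subspace than $H^2_+$. The dimension of $\cK$ is the \emph{multiplicity}.

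For $\cK=\C$, Schober proves that the maximal functions are the quotients $h_\nu=F_\nu/RF_\nu$, where $\nu\ne0$ is a finite measure on $[0,\infty]$ and $F_\nu$ is an outer function with
\begin{equation}\label{eq:Psi}
|F_\nu(x)|^2=\Psi_\nu(x):=\frac1\pi\int_{[0,\infty]}\frac{1+\lambda^2}{x^2+\lambda^2}\,d\nu(\lambda)
\end{equation}
(\cite[Thm.~4.3.29]{Sc23}). By approximation with compact operators he deduces that every Hankel operator $H$ with $0\le H\le\1$ has a maximal symbol (\cite[Thm.~5.3.5]{Sc23}). Before that, an extension to an involution was known after a change of the scalar product \cite{ANS22}. The maximal symbol is not always unique, and \cite[Sec.~5.4]{Sc23} shows that it is unique if $H$ has a non-zero fixed vector. For higher multiplicity, explicit symbols of positive Hankel operators are constructed in \cite{Sc24}, but they need not have unitary values. Our aim is to find all maximal symbols of $H$ for every $\cK$.

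\medskip
In Section~\ref{sec:RP} we show that the maximal functions correspond bijectively to the positive operator-valued measures $\nu$ on $[0,\infty]$ of total mass $\1$, via $h_\nu(x)=F_\nu(x)F_\nu(-x)^{-1}$ (Theorem~\ref{thm:measures}).

\medskip
Section~\ref{sec:Hankel} contains the main result, Theorem~\ref{thm:main}. To a Hankel operator $H$ on $H^2_+$ with $0\le H\le\1$ we associate two explicit operators $m_-(H)\le m_+(H)$ on $\cK$. \emph{The mean value is a bijection from the set of maximal symbols of $H$ onto the operator interval $[m_-(H),m_+(H)]$.} The symbol with mean value $m$ is $F(x)F(-x)^{-1}$, where
\begin{equation}\label{eq:formula}
(1-\zeta^2)Fv=Ev-Z(\1+H)^{-1}(ZHEv-Emv),\qquad v\in\cK.
\end{equation}
The interval belonging to $H_{h_\nu}$ is a single point if and only if
\[\int_0^1\ip{w}{\Psi_\nu(x)^{-1}w}\,\frac{dx}{x^2}=\infty=\int_1^\infty\ip{w}{\Psi_\nu(x)^{-1}w}\,\frac{dx}{x^2}\qquad\text{for all }w\neq0\]
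(Theorem~\ref{thm:unique}). Imposing just one of these two conditions turns $\nu\mapsto H_{h_\nu}$ into a bijection onto the positive contractive Hankel operators (Corollary~\ref{cor:bijection}). The parametrization, the formula and the criterion go beyond \cite{Sc23} already for $\cK=\C$.

\medskip
In Section~\ref{sec:general} we drop maximality, a case left open in \cite{Sc23} (cf.\ \cite[Prob.~4.4.5]{NO18}). Every reflection positive function has the form $\phi^*h_\nu R\phi$, where $\phi\in H^\infty(\C_+,B(\cK))$ has isometric boundary values (Theorem~\ref{thm:general}). In Section~\ref{sec:standard} we pass to real Hilbert spaces and remove the cyclicity assumption from Schober's normal form by measures. The following table compares the results.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||c|c|}
\hline
 & \cite{Sc23}: $\cK=\C$ & here: every separable $\cK$\\
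\hline\hline
Maximal functions & $h_\nu$ & $h_\nu$ with $\nu$ operator-valued\\ \hline
A maximal symbol of $H$ & exists by compactness & given by \eqref{eq:formula}\\ \hline
All maximal symbols of $H$ & -- & $[m_-(H),m_+(H)]$\\ \hline
Uniqueness & sufficient condition & characterization\\ \hline
Reflection positive functions & -- & $\phi^*h_\nu R\phi$\\ \hline
\end{tabular}
\end{center}

Several of the ideas come from earlier work. Looking for an eigenvector of $\theta_h$ in $Z^{-1}H^2_+$ is Schober's idea \cite[Sec.~4.3]{Sc23}. Extending a Hankel matrix one entry at a time is the method of Adamjan, Arov and Kre\u\i n \cite{AAK68,AAK71}, and operator intervals of self-adjoint extensions go back to Kre\u\i n \cite{Kr47}. Formula \eqref{eq:formula} is a version of the Marchenko equation of inverse scattering; see \cite{GKY11} for scattering for Jacobi matrices. The step that yields unitary and maximal symbols in infinite multiplicity is Proposition~\ref{prop:key}. Generalized eigenfunctions of scalar positive Hankel operators, and their analogy with Schr\"odinger operators, are studied in \cite{Pu26}.

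\section{Reflection positivity on the vector-valued Hardy space}\label{sec:RP}

\subsection{Maximality}
Let $\theta$ be a unitary involution on a Hilbert space $\cE$. We call a closed subspace $\cE_+$ \emph{positive} if $\ip f{\theta f}\geq0$ for all $f\in\cE_+$. The following lemma is standard Kre\u\i n space geometry (cf.\ \cite[Sec.~4.1]{Sc23}).

\begin{lemma}\label{lem:max}
The positive subspaces $\cE_+$ are the graphs of the contractions $C:\cD\to\cE^{-\theta}$ on closed subspaces $\cD\subseteq\cE^\theta$, and here $\cD=(\1+\theta)\cE_+$. For a positive subspace $\cE_+$ the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $\cE_+$ is a maximal positive subspace.
\item $(\1+\theta)\cE_+$ is dense in $\cE^\theta$, and hence equal to it.
\item $\ip f{\theta f}\le0$ for all $f\in\cE_+^\perp$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in\cE^\theta$ and $y\in\cE^{-\theta}$ we have $\ip{x+y}{\theta(x+y)}=\|x\|^2-\|y\|^2$, which gives the first assertion. Since $C$ can be extended by zero on $\cE^\theta\ominus\cD$, (a) and (b) are equivalent. If $\cD=\cE^\theta$, then $\cE_+^\perp=\{y-C^*y:y\in\cE^{-\theta}\}$, and (c) follows. Finally, (c) implies (b) because $\cE^\theta\ominus\cD\subseteq\cE_+^\perp$.
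\end{proof}

\subsection{Eigenvectors outside the Hardy space}
In the next proposition $h$ is not assumed to have unitary values.

\begin{prop}\label{prop:key}
Let $h=h^\flat$ with $\|h\|_\infty\le1$, put $\theta=\theta_h$ and $H=H_h$, and suppose that $\1+H$ is invertible. Let $g:\cK\to L^2$ be a bounded operator with
\begin{equation}\label{eq:g}
\theta g=-g\qquad\text{and}\qquad(g-Z^{-1}E)\cK\subseteq H^2_+.
\end{equation}
Then:
\begin{enumerate}[\rm (a)]
\item The spaces $Z^ng\cK$, $n\geq1$, span a dense subspace of $H^2_+$.
\item The function $h$ has unitary values and is determined by $g$, and $(\1+\theta)H^2_+$ is dense in $(L^2)^\theta$.
\item $g=Z^{-1}E-(\1+H)^{-1}(ZHE-E\,m(h))$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Let $\cN\subseteq H^2_+$ be the closed span in question. The operator $A=Z+Z^{-1}$ commutes with $\theta$, so for $j\ge0$ and $v\in\cK$ we have
\begin{equation}\label{eq:A}
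A^jgv\in\ker(\1+\theta)\qquad\text{and}\qquad A^jgv\in Z^{-j-1}Ev+Z^{-j}H^2_+.
\end{equation}
Let $f\in H^2_+$ and $n\geq1$. Removing the coefficients with negative index one after the other, we can write
\begin{equation}\label{eq:reduce}
(Z^n+Z^{-n})f=f_n+\sum_{j=0}^{n-1}A^jgv_{n,j}\qquad\text{with }f_n\in H^2_+,\ v_{n,j}\in\cK.
\end{equation}
Choose $\delta>0$ with $\1+H\geq\delta\1$. The sum in \eqref{eq:reduce} lies in the kernel of the self-adjoint operator $\1+\theta$, so
\[\delta\|f_n\|^2\le\ip{f_n}{(\1+\theta)f_n}=\ip{(Z^n+Z^{-n})f}{(\1+\theta)(Z^n+Z^{-n})f}\le8\|f\|^2.\]
Since $Z^nA^jg\cK\subseteq\cN$ for $j<n$, multiplying \eqref{eq:reduce} by $Z^n$ gives
\[f+Z^n(Z^nf-f_n)\in\cN.\]
The second summand is bounded and lies in $Z^nH^2_+$, so it tends weakly to $0$. As $\cN$ is weakly closed, $f\in\cN$.

(b) By (a), the spaces $Z^ng\cK$, $n\in\Z$, span a dense subspace of $L^2$. The relation $\theta Z^ng=-Z^{-n}g$ therefore determines $\theta$ and shows that $\theta^2=\1$. Since $\theta=\theta^*$, the operator $M_h=\theta R$ is unitary. Further, $(\1+\theta)Z^{-n}g=-(\1+\theta)Z^ng$ for $n\geq0$, so $(\1+\theta)H^2_+$ is dense in $(\1+\theta)L^2$.

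(c) The matrix of $\theta$ shows that $P_+\theta Z^{-1}E=ZHE-E\,m(h)$. Now apply $P_+$ to $(\1+\theta)g=0$.
\end{proof}

\begin{cor}\label{cor:g}
Let $h=h^\flat$ with $\|h\|_\infty\le1$ and $H_h\geq0$. Then $h$ is maximal if and only if there is a bounded operator $g$ satisfying \eqref{eq:g}. In this case $g$ is unique, and $h$ is determined by $H_h$ and $m(h)$.
\end{cor}
\begin{proof}
If $h$ is maximal, then $\1+\theta_h$ restricts to a bounded bijection $Q:H^2_+\to(L^2)^{\theta_h}$ by Lemma~\ref{lem:max}, and $g=Z^{-1}E-Q^{-1}(\1+\theta_h)Z^{-1}E$ satisfies \eqref{eq:g}. The remaining assertions follow from Proposition~\ref{prop:key} and Lemma~\ref{lem:max}.
\end{proof}

\subsection{Maximal involutions and measures}
To define $F_\nu$ we use the following factorization theorem.

\begin{theorem}[Devinatz; {\cite{De61}, \cite[Ch.~V]{SFBK10}}]\label{thm:Dev}
Let $W\in L^\infty(\R,B(\cK))$ satisfy $W\geq|q|^2\1$ for a scalar outer function $q\in H^\infty(\C_+)$. Then $W=Y^*Y$ almost everywhere, for some Hilbert space $\cK'$ and some $Y\in H^\infty(\C_+,B(\cK,\cK'))$ such that $M_YH^2_+$ is dense in $H^2(\C_+,\cK')$. The function $Y$ is unique up to a constant unitary factor on the left.
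\end{theorem}

In this situation $Yf\mapsto qf$ extends to a contraction between the Hardy spaces that commutes with $Z$. It is therefore multiplication by a bounded holomorphic function $Y'$. We have $Y'Y=q\1$, and $YY'=q\1$ by density. So $Y$ is invertible at every point of $\C_+$ and almost everywhere on $\R$. By polar decomposition there is exactly one choice of $Y$ with $\cK'=\cK$ and $Y(i)>0$.

\begin{definition}
Let $\cB(\cK)$ be the set of weakly $\sigma$-additive Borel measures $\nu$ on $[0,\infty]$ with values in the positive operators on $\cK$ and with $\nu([0,\infty])>0$. Let $\cB_1(\cK)$ be the subset where $\nu([0,\infty])=\1$. For $\nu\in\cB(\cK)$ define $\Psi_\nu$ by the integral in \eqref{eq:Psi}, with integrand $1$ at $\lambda=\infty$. Then
\begin{equation}\label{eq:bounds}
\min(1,x^{-2})\,\nu([0,\infty])\le\pi\Psi_\nu(x)\le\max(1,x^{-2})\,\nu([0,\infty]).
\end{equation}
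Hence Theorem~\ref{thm:Dev} applies to $W=|1+\zeta|^2\Psi_\nu$, with $q$ a multiple of $1-\zeta^2$. For the factor $Y$ with $Y(i)>0$ we put
\[F_\nu=\frac Y{1+\zeta},\qquad G_\nu=(1-\zeta^2)F_\nu,\qquad h_\nu(x)=F_\nu(x)F_\nu(-x)^{-1}.\]
\end{definition}

Since $F_\nu^*F_\nu=\Psi_\nu$ is even, $h_\nu$ has unitary values and $h_\nu^\flat=h_\nu$. Since $G_\nu=(1-\zeta)Y$, the space $G_\nu\cP_+$ is dense in $H^2_+$, and $G_\nu\cP$ is dense in $L^2$. By construction
\begin{equation}\label{eq:thetaF}
\theta_{h_\nu}(F_\nu u)=F_\nu\,Ru\qquad\text{for }u\in(1-\zeta^2)\cP.
\end{equation}
In particular, the bounded operator $\gamma_\nu:\cK\to L^2$, $v\mapsto(\bar\zeta-\zeta)F_\nu v=Z^{-1}G_\nu v$, satisfies $\theta_{h_\nu}\gamma_\nu=-\gamma_\nu$.

\begin{lemma}\label{lem:moments}
Identify $[0,\infty]$ with $[-1,1]$ by $t=\zeta(i\lambda)=\frac{\lambda-1}{\lambda+1}$, and put $d\rho_\nu=2(1+t^2)\,d\nu$. Then
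\[\gamma_\nu^*Z^n\gamma_\nu=\int_{[-1,1]}\kappa_{|n|}\,d\rho_\nu\qquad(n\in\Z),\]
where $\kappa_0=2$, $\kappa_1=t$ and $\kappa_{n+2}=-t^n(1-t^2)$ for $n\geq0$.
\end{lemma}
\begin{proof}
A direct calculation gives
\[\frac{(1+\lambda^2)(1+x^2)}{x^2+\lambda^2}=\frac{2(1+t^2)}{|1-t\zeta(x)|^2},\qquad\text{so}\qquad
\gamma_\nu^*Z^n\gamma_\nu=\iint\zeta^n\,\frac{2-\zeta^2-\bar\zeta^2}{|1-t\zeta|^2}\,d\omega\,d\rho_\nu(t).\]
For $|t|<1$ the inner integral is $(2t^{|n|}-t^{|n+2|}-t^{|n-2|})/(1-t^2)=\kappa_{|n|}(t)$. For $t=\pm1$ the fraction in the integrand is $2\pm(\zeta+\bar\zeta)$, with the same result.
\end{proof}

\begin{theorem}\label{thm:measures}
The map $\nu\mapsto h_\nu$ is a bijection from $\cB_1(\cK)$ onto the set of maximal functions. For $u,u'\in(1-\zeta^2)\cP_+$ one has
\begin{equation}\label{eq:OS}
\ip{F_\nu u}{\theta_{h_\nu}F_\nu u'}=\int_{(0,\infty)}\frac{1+\lambda^2}\lambda\,\ip{u(i\lambda)}{d\nu(\lambda)\,u'(i\lambda)}.
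\end{equation}
\end{theorem}
The integral only involves the compression of $\nu$ to a finite-dimensional subspace. It gives the scalar product of the Osterwalder--Schrader transform on a dense subspace.

\begin{proof}
\emph{The function $h_\nu$ is maximal.} For $j,k\geq0$, Lemma~\ref{lem:moments} gives
\[(Z^{j+1}\gamma_\nu)^*\theta_{h_\nu}Z^{k+1}\gamma_\nu=-\gamma_\nu^*Z^{-j-k-2}\gamma_\nu=\int t^{j+k}(1-t^2)\,d\rho_\nu.\]
This is \eqref{eq:OS}, because $2(1+t^2)/(1-t^2)=(1+\lambda^2)/\lambda$. By density, $H_{h_\nu}\geq0$. The operator
\begin{equation}\label{eq:gnu}
g=\gamma_\nu\,(2\sqrt\pi F_\nu(i))^{-1}
\end{equation}
satisfies \eqref{eq:g}, so Corollary~\ref{cor:g} applies.

\emph{Surjectivity.} Let $h$ be maximal, let $g$ be as in \eqref{eq:g}, and put $\Phi_n=g^*Z^ng$. From $\theta_hg=-g$ we get $\Phi_n=\Phi_{-n}=\Phi_n^*$ and
\[-\Phi_{j+k+2}=(Z^{j+1}g)^*H_h\,Z^{k+1}g\qquad(j,k\geq0).\]
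For each $v\in\cK$, the bounded sequence $(-\ip v{\Phi_{n+2}v})_{n\ge0}$ thus has a positive semidefinite Hankel matrix. By Hamburger's theorem it is the moment sequence of a unique measure on $[-1,1]$. Polarization yields a positive operator-valued measure $\sigma$ with $-\Phi_{n+2}=\int t^n\,d\sigma$. For $-1<r<1$, positivity of the Poisson kernel gives
\[0\le\sum_{n\in\Z}r^{|n|}\Phi_n=\Phi_0+2r\Phi_1-2r^2\int\frac{d\sigma(t)}{1-rt}.\]
Letting $r\to\pm1$ and using Fatou's Lemma, we see that $\sigma(\{\pm1\})=0$, that $\int(1\mp t)^{-1}d\sigma$ is bounded, and that
\[a_\pm:=\tfrac12\Phi_0\pm\Phi_1-\int\frac{d\sigma(t)}{1\mp t}\geq0.\]
Put $\rho=(1-t^2)^{-1}\sigma+\frac12a_+\delta_1+\frac12a_-\delta_{-1}$. Then $\int(1\pm t)\,d\rho=\frac12\Phi_0\pm\Phi_1$, and hence $\Phi_n=\int\kappa_{|n|}\,d\rho$ for all $n$. As $\Phi_0\geq\1$, we have $\rho=\rho_\mu$ for some $\mu\in\cB(\cK)$.

By Lemma~\ref{lem:moments} and Proposition~\ref{prop:key}(a), the assignment $Z^n\gamma_\mu v\mapsto Z^ngv$ extends to a unitary operator on $L^2$. It commutes with $Z$ and maps $H^2_+$ onto itself, so it is multiplication by a constant $u\in\U(\cK)$. It intertwines $\theta_{h_\mu}$ and $\theta_h$, so $h=uh_\mu u^*$. By polar decomposition there is $w\in\U(\cK)$ such that $X=\mu([0,\infty])^{-1/2}w$ satisfies $uF_\mu(i)X>0$. Then $\nu=X^*\mu X$ lies in $\cB_1(\cK)$, and the uniqueness in Theorem~\ref{thm:Dev} gives $F_\nu=uF_\mu X$. Therefore $h_\nu=h$.

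\emph{Injectivity.} Let $\nu,\mu\in\cB_1(\cK)$ with $h_\nu=h_\mu$. By \eqref{eq:gnu} and the uniqueness of $g$, we have $\gamma_\mu=\gamma_\nu X$ with $X=F_\nu(i)^{-1}F_\mu(i)$. The $\kappa_n$ span all polynomials, so Lemma~\ref{lem:moments} gives $\mu=X^*\nu X$. Comparing total masses shows that $X$ is unitary. Since $F_\mu(i)=F_\nu(i)X$ and $F_\nu(i)$ are both positive, $X=\1$.
\end{proof}

\section{Application to Hankel operators}\label{sec:Hankel}
An operator $H\in B(H^2_+)$ is a \emph{Hankel operator} if $\ip{S_tf}{Hf'}=\ip f{HS_tf'}$ for all $t\geq0$ and $f,f'\in H^2_+$. The functions $e^{itx}$, $t\ge0$, and the functions $\zeta^n$, $n\geq0$, are $\flat$-invariant, and each of the two families spans a weak-$*$ dense subspace of $H^\infty(\C_+)$. So the condition says that the matrix of $H$ has the form $(c_{j+k})_{j,k\geq0}$.

\begin{theorem}[Nehari--Page; {\cite{Pa70}, \cite[Sec.~2.2]{Pe03}}]\label{thm:Page}
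Let $n_0\in\Z$, and let $c_n\in B(\cK)$, $n\geq n_0$, be self-adjoint operators such that $(c_{n_0+j+k})_{j,k\geq0}$ is a contraction. Then there is $h=h^\flat$ with $\|h\|_\infty\le1$ and $c_n(h)=c_n$ for all $n\geq n_0$.
\end{theorem}
This form follows from the usual one on the circle by multiplying with a power of $\zeta$ and passing to $\frac12(h+h^\flat)$, since $c_n(h^\flat)=c_n(h)^*$.

\subsection{The mean value of a symbol}
\begin{definition}[cf.\ \cite{Kr47}]
For a positive operator $T$ on $H^2_+$, the \emph{shorted operator} $[T]\in B(\cK)$ is defined by
\[\ip v{[T]v}=\inf\{\ip f{Tf}:f\in H^2_+,\ E^*f=v\}.\]
\end{definition}
The map $T\mapsto[T]$ is monotone, $E[T]E^*\le T$, and $[T+\varepsilon\1]$ decreases to $[T]$ as $\varepsilon\downarrow0$. We identify $H^2_+$ with $\cK\oplus H^2_+$ by $Ev+Zf\leftrightarrow(v,f)$. If $T=\left(\begin{smallmatrix}a&b^*\\b&d\end{smallmatrix}\right)$ with $d>0$, then $[T]=a-b^*d^{-1}b$.

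Let $H=(c_{j+k})$ be a self-adjoint contractive Hankel operator, and put $b=HE$ and $K=HZ$. Then $K$ is a self-adjoint contraction. For self-adjoint $m\in B(\cK)$, the operator
\[H(m)=\begin{pmatrix}-m&b^*\\b&K\end{pmatrix}\]
has the matrix $(c_{j+k-1})_{j,k\geq0}$ with $c_{-1}=-m$.

\begin{lemma}[cf.\ \cite{Kr47,AAK71}]\label{lem:interval}
The strong limits
\[m_\pm(H):=\pm\lim_{r\downarrow1}\big(r\1-E^*H(r\1\pm HZ)^{-1}HE\big)\]
exist. The mean values of the symbols $h=h^\flat$ of $H$ with $\|h\|_\infty\le1$ are exactly the operators $m$ with $m_-(H)\le m\le m_+(H)$. For these $m$ one has
\[\pm(m_\pm(H)-m)=[\1\pm H(m)],\qquad\text{and further}\qquad m_+(H)-m_-(H)=2\,[\1-H^*H].\]
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:Page}, such symbols exist, and $m$ is the mean value of one of them if and only if $\|H(m)\|\le1$. This means that $r\1\pm H(m)\geq0$ for all $r>1$, or equivalently
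\[\pm m\le B_\pm(r):=r\1-b^*(r\1\pm K)^{-1}b\qquad\text{for all }r>1.\]
The operators $B_\pm(r)$ decrease as $r\downarrow1$ and are bounded below, which proves the first two assertions. The first formula follows from $[r\1\pm H(m)]=B_\pm(r)\mp m$. Since $H(Ev+Zf)=bv+Kf$, we also have
\begin{align*}
[r^2\1-H^*H]&=r^2\1-b^*b-b^*K(r^2\1-K^2)^{-1}Kb\\
&=r^2\big(\1-b^*(r^2\1-K^2)^{-1}b\big)=\tfrac r2\big(B_+(r)+B_-(r)\big).
\end{align*}
Letting $r\downarrow1$ gives the second formula.
\end{proof}

\subsection{The maximal extensions}
We produce eigenvectors by making one more matrix entry as small as possible. The case $N>0$ will be used in Section~\ref{sec:general}.

\begin{lemma}\label{lem:truncate}
Let $h=h^\flat$ with $\|h\|_\infty\le1$ and let $N\geq0$. Suppose that the compression $T$ of $\1+\theta_h$ to $Z^{-N}H^2_+$ has closed range. Then there are a function $k=k^\flat$ with $\|k\|_\infty\le1$ and a bounded operator $g:\cK\to L^2$ such that
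\[c_n(k)=c_n(h)\ \text{ for }n\geq-2N-1,\qquad\theta_kg=-g,\qquad(g-Z^{-N-1}E)\cK\subseteq Z^{-N}H^2_+.\]
\end{lemma}
\begin{proof}
The compression of $\1+\theta_h$ to $Z^{-N-1}E\cK\oplus Z^{-N}H^2_+$ has the form
\[T'=\begin{pmatrix}\1+c_{-2N-2}(h)&\beta^*\\\beta&T\end{pmatrix},\qquad0\le T'\le2\cdot\1.\]
Positivity forces $\beta^*$ to vanish on $\ker T$. As $T$ has closed range, $\beta=Ta$ for a bounded operator $a$. Put $g=Z^{-N-1}E-a$ and $X=\1+c_{-2N-2}(h)-a^*Ta$. Then
\[\ip{gv+f}{T'(gv+f)}=\ip v{Xv}+\ip f{Tf}\qquad(v\in\cK,\ f\in Z^{-N}H^2_+).\]
Hence $X\geq0$, and subtracting $X$ from the corner of $T'$ gives an operator $T''$ with $0\le T''\le T'$ and $T''g=0$. So $T''-\1$ is a contraction. It is still a Hankel matrix, because $c_{-2N-2}(h)$ occurs only in the corner. Theorem~\ref{thm:Page} provides $k=k^\flat$ with $\|k\|_\infty\le1$ such that $T''$ is the compression of $\1+\theta_k$. Since $\1+\theta_k\geq0$, the identity $g^*(\1+\theta_k)g=0$ implies $\theta_kg=-g$.
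\end{proof}

\begin{theorem}\label{thm:main}
Let $\cK$ be a separable Hilbert space and let $H$ be a Hankel operator on $H^2(\C_+,\cK)$ with $0\le H\le\1$.
\begin{enumerate}[\rm (a)]
\item $H$ has a maximal symbol, that is, $H=H_{h_\nu}$ for some $\nu\in\cB_1(\cK)$.
\item The map $h\mapsto m(h)$ is a bijection from the set of maximal symbols of $H$ onto
\[\{m\in B(\cK):m_-(H)\le m\le m_+(H)\}.\]
\item The maximal symbol with mean value $m$ is $h(x)=F(x)F(-x)^{-1}$, where $F$ is given by \eqref{eq:formula}. If $h=h_\nu$, then $F=F_\nu\,(2\sqrt\pi F_\nu(i))^{-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:interval}, the interval is non-empty and the map in (b) takes its values there. The map is injective by Corollary~\ref{cor:g}. Given $m$ in the interval, choose a contractive symbol $h=h^\flat$ of $H$ with $m(h)=m$. As $\1+H$ is invertible, Lemma~\ref{lem:truncate} applies with $N=0$. It yields a symbol $k$ of $H$ with $m(k)=m$, together with an operator $g$ satisfying \eqref{eq:g} for $\theta_k$. By Corollary~\ref{cor:g}, $k$ is maximal. This proves (b), and (a) follows with Theorem~\ref{thm:measures}. For (c), compare \eqref{eq:gnu} with Proposition~\ref{prop:key}(c) and multiply by $Z$.
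\end{proof}

Since \eqref{eq:formula} is affine in $m$, the functions $F_\nu F_\nu(i)^{-1}$ with $H_{h_\nu}=H$ form a convex set. For $\cK=\C$ this set is a point or a line segment.

\begin{remark}
Lemma~\ref{lem:truncate} with $N=0$ and Proposition~\ref{prop:key} only need $\1+H$ to be invertible. Applying them to $H$ or $-H$, we see that \emph{a self-adjoint contractive Hankel operator has a unitary-valued symbol $h=h^\flat$ unless its spectrum contains both $1$ and $-1$.}

This proviso cannot be dropped. For every $k$ with $\|k\|_\infty\le1$ and self-adjoint $H_k$ we have
\begin{equation}\label{eq:almost}
\|\theta_kf-f\|^2\le2\ip f{(\1-H_k)f}\qquad(f\in H^2_+).
\end{equation}
Let $\cK=\C$, let $h(x)=e^{ix}$ for $|x|>1$ and $h(x)=0$ otherwise, and let $k$ be a contractive symbol of $H_h$. Take $f=e^{ix/2}\psi$, where $\psi\in L^2$ is even and its Fourier transform is supported in $[-\frac12,\frac12]$. Then \eqref{eq:almost} reads $\int_\R|k-e^{ix}|^2|\psi|^2\le2\int_{-1}^1|\psi|^2$. By the Paley--Wiener Theorem, these $\psi$ are dense among the even functions in $L^2(-r,r)$ for every $r$. Hence $k=h$ for $|x|>1$. Since $k-h\in H^\infty(\C_-)$, we get $k=h$, so $H_h$ has no unimodular symbol.
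\end{remark}

\subsection{Uniqueness of the extension}
We now read off from $\nu$ where $m(h_\nu)$ lies in its interval. For a positive operator $D$ on $\cK$ and $w\in\cK$, let $D^{-1}[w]$ be the least constant $C$ with $|\ip wy|^2\le C\ip y{Dy}$ for all $y$, and put $D^{-1}[w]=\infty$ if there is none. For invertible $D$ this is $\ip w{D^{-1}w}$. By the Cauchy--Schwarz inequality it is finite on the range of $D$. Hence $D=0$ if and only if $D^{-1}[w]=\infty$ for all $w\neq0$.

\begin{prop}\label{prop:distance}
Let $\nu\in\cB_1(\cK)$, $H=H_{h_\nu}$, $m=m(h_\nu)$ and $D_\pm=\pm(m_\pm(H)-m)$. Then
\[D_\pm^{-1}[F_\nu(i)^{-1}w]=\frac12\int_\R x^{-1\mp1}\,\ip w{\Psi_\nu(x)^{-1}w}\,d\omega(x)\qquad(w\in\cK).\]
In particular, $m=m_+(H)$ if and only if
\begin{equation}\tag{$C_0$}\label{C0}
\int_0^1\ip w{\Psi_\nu(x)^{-1}w}\,\frac{dx}{x^2}=\infty\qquad\text{for all }w\neq0,
\end{equation}
and $m=m_-(H)$ if and only if
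\begin{equation}\tag{$C_\infty$}\label{Cinf}
\int_1^\infty\ip w{\Psi_\nu(x)^{-1}w}\,\frac{dx}{x^2}=\infty\qquad\text{for all }w\neq0.
\end{equation}
\end{prop}
\begin{proof}
Fix a sign, write $\theta=\theta_{h_\nu}$, and drop the index $\nu$. Since $ZG\cP_+$ is dense in $ZH^2_+$, for every $v\in\cK$
\begin{equation}\label{eq:dense}
\{Gp:p\in\cP_+,\ \hat p(0)=v\}\quad\text{is dense in}\quad\{f\in H^2_+:E^*f=2\sqrt\pi F(i)v\}.
\end{equation}
By Lemma~\ref{lem:interval} we have $D_\pm=[\1\pm H(m)]$, and $H(m)$ is the compression of the unitary involution $Z\theta$. For $q\in\cP$ put
\[\tau q=\mp\bar\zeta\,Rq\qquad\text{and}\qquad\ell(q)=\tfrac12\big(\hat q(0)\mp\hat q(-1)\big).\]
By \eqref{eq:thetaF}, $\pm Z\theta Gq=G\tau q$. Thus $\tau$ is an involution that preserves $\|Gq\|$, and it also preserves $\ell(q)$. Its fixed points are the elements $p+\tau p$ with $p\in\cP_+$. They satisfy
\[\ell(p+\tau p)=\hat p(0)\qquad\text{and}\qquad\|G(p+\tau p)\|^2=2\ip{Gp}{(\1\pm H(m))Gp}.\]
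Replacing $q$ by $\frac12(q+\tau q)$ keeps $\ell(q)$ and does not increase $\|Gq\|$. So \eqref{eq:dense} yields, for $y=2\sqrt\pi F(i)v$,
\[2\ip y{D_\pm y}=\inf\{\|Gq\|^2:q\in\cP,\ \ell(q)=v\}.\]
As $\ip{F(i)^{-1}w}y=2\sqrt\pi\ip wv$, the number $D_\pm^{-1}[F(i)^{-1}w]$ is $8\pi$ times the squared norm of the functional $Gq\mapsto\ip w{\ell(q)}$ on $G\cP$. Now
\[\ip w{\ell(q)}=\int_\R\ip{\xi(x)}{G(x)q(x)}\,dx\qquad\text{with}\qquad\xi=\frac{1\mp\bar\zeta}{2\pi(1+x^2)}\,(G^*)^{-1}w.\]
If $\xi\in L^2$, the functional has norm $\|\xi\|$, because $G\cP$ is dense. Conversely, if the functional is bounded, it is represented by some $\xi'\in L^2$. The integrable functions $G^*\xi$ and $G^*\xi'$ then have the same integrals against all $q\in\cP$, so $\xi=\xi'$. In every case the norm is $\|\xi\|\in[0,\infty]$. The formula follows from
\[8\pi\|\xi(x)\|^2\,dx=\frac{2\,\ip w{\Psi(x)^{-1}w}}{(1+x^2)\,|1\pm\zeta(x)|^2}\,d\omega(x)=\tfrac12\,x^{-1\mp1}\ip w{\Psi(x)^{-1}w}\,d\omega(x).\]
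By \eqref{eq:bounds}, the last integrand is bounded on $|x|\geq1$ for the upper sign and on $|x|\le1$ for the lower sign. This gives \eqref{C0} and \eqref{Cinf}.
\end{proof}

Together with Theorems~\ref{thm:measures} and~\ref{thm:main}, this selects one measure for each Hankel operator.

\begin{cor}\label{cor:bijection}
The map $\nu\mapsto H_{h_\nu}$ is a bijection from the set of $\nu\in\cB_1(\cK)$ satisfying \eqref{C0} onto the set of Hankel operators $H$ with $0\le H\le\1$. The same holds with \eqref{Cinf} in place of \eqref{C0}.
\end{cor}

In the next theorem, the equivalence of (b) and (d) is a form of the uniqueness criterion of \cite{AAK68,AAK71}. Condition (c) is the analogue of criticality for Schr\"odinger operators.

\begin{theorem}\label{thm:unique}
For $\nu\in\cB_1(\cK)$ and $H=H_{h_\nu}$ the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $h_\nu$ is the only maximal symbol of $H$.
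\item $h_\nu$ is the only symbol $k$ of $H$ with $\|k\|_\infty\le1$.
\item $H$ is the only Hankel operator $H'$ with $H\le H'\le\1$.
\item $[\1-H]=0$.
\item $\nu$ satisfies both \eqref{C0} and \eqref{Cinf}.
\end{enumerate}
\end{theorem}
\begin{proof}
Each of (a), (d) and (e) is equivalent to $m_-(H)=m_+(H)$. For (a) this is Theorem~\ref{thm:main}, and for (e) it is Proposition~\ref{prop:distance}. For (d) it follows from Lemma~\ref{lem:interval} and $\1-H\le\1-H^*H\le2(\1-H)$. Clearly (b) implies (a). Also (c) implies (d), since $H+E[\1-H]E^*$ is a Hankel operator between $H$ and $\1$.

Assume (d). In view of Theorem~\ref{thm:Page}, both (b) and (c) follow if we show that $\|k\|_\infty\le1$ and $H_k\geq H$ force $k=h_\nu$. Let $v\in\cK$. By (d) and \eqref{eq:dense}, there are $u_n\in(1-\zeta^2)\cP_+$ with $\hat u_n(0)=v$ such that $f_n=F_\nu u_n$ satisfies $\ip{f_n}{(\1-H)f_n}\to0$. By \eqref{eq:almost},
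\[\theta_kf_n-f_n\to0\qquad\text{and}\qquad\theta_{h_\nu}f_n-f_n\to0\qquad\text{in }L^2.\]
From \eqref{eq:thetaF} and \eqref{eq:bounds} we obtain
\[\|\theta_{h_\nu}f_n-f_n\|^2\geq\int\|Ru_n-u_n\|^2\,d\omega=2\int\|u_n-v\|^2\,d\omega.\]
Along a subsequence, therefore, $u_n\to v$ and $\theta_kf_n-f_n\to0$ almost everywhere. This gives $k(x)F_\nu(-x)v=F_\nu(x)v$ for almost every $x$. Since $\cK$ is separable, $k=h_\nu$.
\end{proof}

\begin{example}
\begin{enumerate}[\rm (a)]
\item For $H=0$ we have $m_\pm(H)=\pm\1$, and \eqref{eq:formula} gives $2\sqrt\pi F=(\1+\zeta m)/(1+\zeta)$. The maximal symbols of $0$ are thus the functions $(m+\bar\zeta\1)(\1+\bar\zeta m)^{-1}$ with $-\1\le m\le\1$.
\item Let $\cK=\C$ and $0<\alpha<2$, and let $d\nu$ be proportional to $\lambda^{1-\alpha}(1+\lambda^2)^{-1}d\lambda$. Up to constants, $\Psi_\nu(x)=|x|^{-\alpha}$ and $F_\nu(z)=(-iz)^{-\alpha/2}$. Hence
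\[h_\nu=\cos\tfrac{\pi\alpha}2+i\sin\tfrac{\pi\alpha}2\,\sgn,\qquad H_{h_\nu}=\sin\tfrac{\pi\alpha}2\,H_{i\sgn},\qquad m(h_\nu)=\cos\tfrac{\pi\alpha}2.\]
Here \eqref{C0} means $\alpha\le1$ and \eqref{Cinf} means $\alpha\geq1$, so $m_\pm(sH_{i\sgn})=\pm\sqrt{1-s^2}$ for $0<s\le1$. In particular, the normalized Carleman operator $H_{i\sgn}$ has a unique extension, although it has no non-zero fixed vector.
\end{enumerate}
\end{example}

\section{Non-maximal involutions}\label{sec:general}
We now embed an arbitrary reflection positive model into a maximal one of the same multiplicity. Finite and infinite multiplicity need different arguments.

\subsection{Finite multiplicity}
In this subsection $d=\dim\cK<\infty$, and inner functions are elements of $H^\infty(\C_+,B(\cK))$ with unitary boundary values. If $\phi$ is inner, then so is $\phi^\flat$, and $M_\phi\theta_hM_\phi^*=\theta_{\phi h\phi^\flat}$. The first lemma uses the fixed point method of Ky Fan and Kre\u\i n \cite{Fa63,Kr64}.

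\begin{lemma}\label{lem:fixed}
Let $h$ be reflection positive and $\theta=\theta_h$. If $\cD=(\1+\theta)H^2_+$ has finite codimension in $(L^2)^\theta$, then $\phi h\phi^\flat$ is maximal for some inner function $\phi$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:max}, $H^2_+$ is the graph of a contraction $C_\cD$ on $\cD$. The maximal positive subspaces containing $H^2_+$ are the graphs of the contractions $C:(L^2)^\theta\to(L^2)^{-\theta}$ that extend $C_\cD$. These contractions form a non-empty convex set, which is compact and metrizable in the weak operator topology. The invertible operator $V=\exp(iZ/2)$ satisfies $V^*\theta V=\theta$ and $VH^2_+=H^2_+$. It therefore permutes the graphs, and we write $C\mapsto V\cdot C$ for the induced map.

To prove that this map is continuous, it suffices to show that $C_n\to C$ and $C_n':=V\cdot C_n\to C'$ imply $C'=V\cdot C$. Let $x\in(L^2)^\theta$, and write $V(x+C_nx)=y_n+C_n'y_n$ and $V(x+Cx)=y+z$ with $y_n,y\in(L^2)^\theta$ and $z\in(L^2)^{-\theta}$. Then $y_n\to y$ and $C_n'y_n\to z$ weakly. Let $P$ be the projection onto $\cD$. By finite codimension, $(\1-P)y_n$ converges in norm, so
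\[C_n'y_n=C_\cD Py_n+C_n'(\1-P)y_n\to C'y\qquad\text{weakly}.\]
Thus $z=C'y$. So the graph of $V\cdot C$ is contained in that of $C'$, and the two operators agree.

By the Schauder--Tychonoff Theorem there is a maximal positive subspace $\cF\supseteq H^2_+$ with $V\cF=\cF$. Since $\|V-\1\|<1$, the operator $Z=-2i\log V$ is a norm limit of polynomials in $V$, so $Z\cF\subseteq\cF$. Hence $R\cF^\perp$ is a closed $Z$-invariant subspace of finite codimension in $H^2_+$. By the Beurling--Lax Theorem it equals $M_\psi H^2_+$ for an inner function $\psi$. With $\phi=\psi^\flat$ we get $M_\phi\cF=H^2_+$, so $\phi h\phi^\flat$ is maximal.
\end{proof}

\begin{prop}\label{prop:finite}
For every reflection positive $h$ there is an inner function $\phi$ such that $\phi h\phi^\flat$ is maximal.
\end{prop}
\begin{proof}
\emph{Approximation.} Let $N\geq1$. The compression of $\1+\theta_h$ to $Z^{-N}H^2_+$ is a finite rank perturbation of the invertible operator $\1\oplus(\1+H_h)$, so it has closed range. Let $k_N$ and $g$ be given by Lemma~\ref{lem:truncate}, and put $\theta_N=\theta_{k_N}$. Regard $g$ as a matrix function. Then $\zeta^{N+1}g$ has entries in $H^2(\C_+)$ and is invertible at $i$. Its determinant is a non-zero function of bounded type, so $g(x)$ is invertible almost everywhere. Now $k_N(x)g(-x)=-g(x)$ gives $\theta_N^2=\1$. As $H_{k_N}=H_h$, the function $k_N$ is reflection positive.

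As in \eqref{eq:A}, the vectors $A^jgv$ show that $Z^{-n}H^2_+\subseteq Z^{-N}H^2_++\ker(\1+\theta_N)$ for all $n$. So $(\1+\theta_N)Z^{-N}H^2_+$ is dense in $(L^2)^{\theta_N}$. It contains the closed subspace $(\1+\theta_N)H^2_+$ with finite codimension, so Lemma~\ref{lem:fixed} applies to $k_N$. With Theorem~\ref{thm:measures} we obtain inner functions $\phi_N$ and measures $\nu_N\in\cB_1(\cK)$ such that
\begin{equation}\label{eq:approx}
\phi_Nk_N\phi_N^\flat=h_{\nu_N}.
\end{equation}

\emph{Passage to the limit.} We use the Hilbert--Schmidt norm on matrices. All unitary-valued functions then have the same norm in $L^2(\omega)$, so weak convergence among them implies norm convergence. Since $c_n(k_N)=c_n(h)$ for $n\geq-2N-1$, it follows that $k_N\to h$ in $L^2(\omega)$. Passing to a subsequence, we may assume that $(\nu_N)$ converges in the weak-$*$ topology, and that $\phi_N\to\phi$ locally uniformly on $\C_+$ and weakly in $L^2(\omega)$, where $\|\phi\|_\infty\le1$. We claim that $\phi$ is inner.

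The functions $a_N=\frac12\log\det\Psi_{\nu_N}$ converge pointwise on $\R\setminus\{0\}$. By \eqref{eq:bounds}, $|a_N(x)|\le d\,(\log\pi+|\log|x||)$, so they converge in $L^2(\omega)$. Hence so do their conjugate functions $\tilde a_N$, normalized to vanish at $i$. The identity $Y'Y=q\1$ after Theorem~\ref{thm:Dev} shows that $\det F_{\nu_N}$ is outer. As it is positive at $i$, it equals $\exp(a_N+i\tilde a_N)$. Therefore $\det h_{\nu_N}=\exp(i\tilde a_N-iR\tilde a_N)$ converges in $L^2(\omega)$.

By \eqref{eq:approx}, the scalar inner functions $\det\phi_N\det\phi_N^\flat$ converge in $L^2(\omega)$ as well. Their limit is inner, and evaluation on $\C_+$ identifies it as $\det\phi\det\phi^\flat$. Both factors are bounded by $1$, so $|\det\phi|=1$ almost everywhere. A contractive matrix with unimodular determinant is unitary, which proves the claim.

It follows that $\phi_N\to\phi$ in $L^2(\omega)$. By \eqref{eq:approx}, $\theta_{h_{\nu_N}}$ converges strongly to the unitary involution $\theta_{\phi h\phi^\flat}$. The inequalities $\ip f{\theta f}\geq0$ on $H^2_+$ and $\ip f{\theta f}\le0$ on $H^2_-$ pass to the limit, so $\phi h\phi^\flat$ is maximal by Lemma~\ref{lem:max}.
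\end{proof}

\subsection{Arbitrary multiplicity}
\begin{theorem}\label{thm:general}
Let $\cK$ be separable and let $h=h^\flat$ have values in $\U(\cK)$. Then $h$ is reflection positive if and only if there are $\nu\in\cB_1(\cK)$ and $\phi\in H^\infty(\C_+,B(\cK))$ with isometric boundary values such that
\[\phi(x)h(x)=h_\nu(x)\phi(-x)\qquad\text{for almost every }x\in\R.\]
In particular, the scalar reflection positive functions are exactly the quotients $h_\nu/(\phi\phi^\flat)$ with $\phi$ inner.
\end{theorem}
\begin{proof}
The identity says that $M_\phi\theta_h=\theta_{h_\nu}M_\phi$. If it holds, then $\ip f{\theta_hf}=\ip{\phi f}{\theta_{h_\nu}\phi f}\geq0$ for $f\in H^2_+$. For $\dim\cK<\infty$, the converse follows from Proposition~\ref{prop:finite} and Theorem~\ref{thm:measures}.

Let $\dim\cK=\infty$, let $h$ be reflection positive and put $\theta=\theta_h$. On $L^2\oplus L^2$ consider $\theta'=\theta\oplus(-\theta)$, $Z'=Z\oplus Z$ and
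\[\cF=\overline{\{(f_++\theta f_-,\ \theta f_-):f_\pm\in H^2_\pm\}}.\]
Since $Z\theta f_-=\theta Z^{-1}f_-$, we have $Z'\cF\subseteq\cF$. A pair $(a,b)$ is orthogonal to $\cF$ if and only if $a\in H^2_-$ and $a+b\in\theta H^2_+$, so
\[\cF^\perp=\{(f_-,\ \theta f_+-f_-):f_\pm\in H^2_\pm\}.\]
The form $\ip\cdot{\theta'\cdot}$ takes the value $\ip{f_+}{\theta f_+}$ on the displayed elements of $\cF$, and the value $-\ip{f_+}{\theta f_+}$ on those of $\cF^\perp$. By Lemma~\ref{lem:max}, $\cF$ is maximal positive.

The closure of $\bigcup_nZ'^{\,-n}\cF$ contains $L^2\oplus0$ and the diagonal. The closure of $\bigcup_nZ'^{\,n}\cF^\perp$ contains $0\oplus L^2$ and the antidiagonal. So both unions are dense, and the Wold decomposition identifies $(L^2\oplus L^2,\cF,Z')$ with $(L^2(\R,\cK'),H^2(\C_+,\cK'),Z)$, where $\cK'=\cF\ominus Z'\cF$. In this model $\theta'R$ commutes with $Z$, hence $\theta'=\theta_k$ for a function $k$, and $k$ is maximal. The isometry $f\mapsto(f,0)$ intertwines $Z$ with $Z'$ and $\theta$ with $\theta'$, and it maps $H^2_+$ into $\cF$. It is therefore multiplication by some $\phi\in H^\infty(\C_+,B(\cK,\cK'))$ with isometric boundary values and $\phi h=kR\phi$. In particular, the separable space $\cK'$ is infinite-dimensional. We identify it with $\cK$ and apply Theorem~\ref{thm:measures} to $k$.
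\end{proof}

\begin{remark}
For $\dim\cK<\infty$, the space $M_\phi^*H^2_+$ is a maximal positive subspace of the original Hilbert space that contains $H^2_+$ and is invariant under $S_t$ for $t\geq0$. For $\dim\cK=\infty$ our proof enlarges the Hilbert space, and we do not claim that $\phi$ can be chosen with unitary values. Nor do we assert that the pair $(\nu,\phi)$ is unique.
\end{remark}

\section{Application to standard subspaces}\label{sec:standard}
Let $\cK=\cM_\C$ be the complexification of a real Hilbert space $\cM$, with conjugation $\cC$. Put $f^\sharp=\cC Rf$ for $f\in L^2$ and $h^\sharp(x)=\cC h(-x)\cC$. The involution $\theta_h$ preserves the real Hilbert space $(L^2)^\sharp$ of $\sharp$-fixed functions if and only if $h=h^\sharp$. We call operators on $\cK$ and operator-valued measures \emph{real} if they commute with $\cC$.

\begin{prop}\label{prop:real}
\begin{enumerate}[\rm (a)]
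\item For $\nu\in\cB_1(\cK)$ one has $h_\nu=h_\nu^\sharp$ if and only if $\nu$ is real.
\item Let $H$ be a Hankel operator with $0\le H\le\1$ that commutes with $\sharp$. Then $m_\pm(H)$ are real, and a maximal symbol $h$ of $H$ satisfies $h=h^\sharp$ if and only if $m(h)$ is real.
\end{enumerate}
\end{prop}
\begin{proof}
The function $z\mapsto\cC F_\nu(-\bar z)\cC$ has the defining properties of $F_{\cC\nu\cC}$. Hence $h_\nu^\sharp=h_{\cC\nu\cC}$, and (a) follows from Theorem~\ref{thm:measures}. For (b), note that $\sharp$ commutes with $Z$ and that $(Ev)^\sharp=E\cC v$. So $m_\pm(H)$ and the matrix entries of $H$ are real. Since $c_n(h^\sharp)=\cC c_n(h)\cC$, the function $h^\sharp$ is a maximal symbol of $H$ with mean value $\cC m(h)\cC$. Now apply Theorem~\ref{thm:main}(b).
\end{proof}

Thus Theorem~\ref{thm:main} also holds for real Hilbert spaces, with the real operators in the interval as parameters.

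Let $\sV$ be a standard subspace of a separable complex Hilbert space $\cH$, with modular conjugation $J_\sV$, and let $U$ be a strongly continuous unitary one-parameter group on $\cH$. Following \cite[Sec.~6.3]{Sc23}, $(\sV,U)$ is a \emph{reflection positive regular pair} if $J_\sV U_tJ_\sV=U_{-t}$ for all $t$, $U_t\sV\subseteq\sV$ for $t\geq0$, $\bigcap_tU_t\sV=\{0\}$, and $\bigcup_tU_t\sV$ is dense. The next theorem is proved there when $U$ is cyclic over $\R$.

\begin{theorem}
For every reflection positive regular pair $(\sV,U)$ there are a real Hilbert space $\cM$ and a real measure $\nu\in\cB_1(\cM_\C)$ such that $(\cH,\sV,U,J_\sV)$ is orthogonally equivalent to
\[\big(L^2(\R,\cM_\C)^\sharp,\ H^2(\C_+,\cM_\C)^\sharp,\ S,\ \theta_{h_\nu}\big).\]
The pair $(\cM,\nu)$ is unique up to orthogonal equivalence.
\end{theorem}
\begin{proof}
By \cite[Sec.~4.1, Sec.~6.3]{Sc23}, the quadruple is equivalent to such a model with a maximal function $h=h^\sharp$. Theorem~\ref{thm:measures} and Proposition~\ref{prop:real} give $h=h_\nu$ with $\nu$ real. An equivalence between two models is multiplication by a constant orthogonal operator $u$ (\cite[Cor.~2.7, Rem.~2.8]{ANS26}). Since $uh_\nu u^*=h_{u\nu u^*}$, uniqueness follows from Theorem~\ref{thm:measures}.
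\end{proof}

Not every real measure comes from a standard subspace. The symbols that do are described in \cite{Sc24}.

\end{document}
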